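\documentclass[letterpaper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\uu}{\underline u}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent\textsf{Step #1.} }

\begin{document}
\begin{center}
{\bf\Large Exponential propagation and front splitting for fractional reaction-diffusion systems in random media}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
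We determine the exponent of propagation of Fisher-KPP systems with fractional diffusion in random media, in any dimension $d$. If the medium is stationary ergodic and either mixing or almost periodic in time, the bulk of the population spreads with exponent $\lambda/(d+2\alpha)$. Here $\lambda$ is a Lyapunov exponent and $\alpha$ is the lowest order of diffusion. Ergodicity alone does not imply this formula. In media with a finite range of dependence in space and time, the farthest points of the level sets move with a second exponent, which we compute together with the invaded volume at every intermediate scale. An arbitrarily weak noise can make the two exponents different.
\end{abstract}

\section{Introduction}

Consider the Fisher-KPP equation
\begin{equation}\label{scalar}
\partial_tu+(-\Delta)^\alpha u=f(t,x,u).
\end{equation}
When $\alpha=1$ and $f=f(u)$, a localised population invades space at speed $2\sqrt{f'(0)}$ \cite{KPP,AW}. This picture survives in heterogeneous media. G\"artner and Freidlin \cite{GF} found the speed in periodic media and in one-dimensional random media. Deterministic speeds are now known for large classes of random media in any dimension, including time dependent ones \cite{LS,NX,Zl}, and for nonlocal diffusions with thin tails \cite{Zh,Zl}.

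When $\alpha<1$, Cabr\'e and Roquejoffre \cite{CR} proved that the invasion is exponential, with exponent $f'(0)/(d+2\alpha)$. M\'el\'eard and Mirrahimi \cite{MM} recovered this through a singular limit, and Roquejoffre and Tarfulea \cite{RT} proved that the rescaled level sets become spheres. In periodic media, Cabr\'e, Coulon and Roquejoffre \cite{CCR} showed that a periodic principal eigenvalue replaces $f'(0)$; see \cite{ST,LMR} for more general periodic problems. Coulon and Yangari \cite{CY}, whose paper is our starting point, treated homogeneous cooperative systems with different orders of diffusion. They confine the low level sets between two multiples of $e^{\lambda_1t/(d+2\alpha)}$, where $\alpha$ is the lowest order and $\lambda_1$ is the principal eigenvalue of the linearised reaction.

These works rely on a principal eigenfunction which is bounded above and below, and a random medium need not have one. To our knowledge, the exponent of propagation in spatially random media was unknown, even for \eqref{scalar} with $f$ independent of $t$. The nearest results concern acceleration by slowly decaying data for $\alpha=1$ in almost periodic media \cite{LXZ}, heavy-tailed branching random walks whose environment depends on time only \cite{BP}, and linear nonlocal equations with a Poissonian potential \cite{KP}. In this paper we find the exponent. We also show that one exponent does not always suffice to locate the level sets.

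We work directly with the system
\begin{equation}\label{sys}
\left\{\begin{array}{rcll}
\partial_tu_i+(-\Delta)^{\alpha_i}u_i&=&f_i(t,x,u,\omega),& t>0,\ x\in\R^d,\ i\in\llbracket1,m\rrbracket,\\
u(0,x)&=&u_0(x),&x\in\R^d,
\end{array}\right.
\end{equation}
where $d,m\ge1$, $\alpha_i\in(0,1]$, $\alpha:=\min_i\alpha_i=\alpha_m<1$, and $\omega$ belongs to a probability space $(\Omega,\PP)$. We set
\[
N=d+2\alpha,\qquad \theta=d/N,\qquad \jp x=1+|x|.
\]
The datum $u_0:\R^d\to[0,M]^m$ is deterministic, measurable and not almost everywhere zero, and $|u_0(x)|\le C\jp x^{-N}$. The reaction $F=(f_i)$ is jointly measurable. For $w\in[0,M]^m$ we write $|w|=\sum_i w_i$. We always make the following assumptions, the first three uniformly in $(t,x,\omega)\in\R^{1+d}\times\Omega$.
\begin{itemize}
\item[(H1)] $F$ is Lipschitz in $w\in[0,M]^m$, and $f_i(w)\le0$ when $w_i=M$.
\item[(H2)] There is $\kappa>0$ such that $f_i(w)\ge\kappa\sum_{j\ne i}w_j$ when $w_i=0$.
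\item[(H3)] There is a matrix $A(t,x,\omega)$ such that $F(w)\le Aw$, and $F(w)=Aw+o(|w|)$ as $w\to0$.
\item[(H4)] $A$ is stationary and ergodic under the translations of $\Z^{1+d}$.
\end{itemize}
The system need not be cooperative: the mutation-competition terms $f_i=(Aw)_i-w_i\sum_jc_{ij}w_j$ studied in \cite{Gi} are allowed, if $A$ has uniformly positive off-diagonal entries. The diagonal entries of $A$ may change sign.

Let $v$ solve \eqref{sys} with $F(u)$ replaced by $Av$. We will see that
\begin{equation}\label{lambda}
\lambda=\lim_{t\to\infty}\frac1t\log v_i(t,x)
\end{equation}
exists almost surely (a.s.) and does not depend on $\omega$, $i$, $x$ or $u_0$. For constant or periodic $A$ it is the principal eigenvalue. We put $\sigma_*=\lambda/N$.

For $\mathcal O\subset\R^{1+d}$, let $\F(\mathcal O)$ be the $\sigma$-field generated by the integrals of $A$ over the bounded Borel subsets of $\mathcal O$. We consider two classes of media.
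\begin{itemize}
\item[(AP)] A.s., for every $\delta>0$, the integers $\tau$ such that $\sup_{t,x}|A(t+\tau,x)-A(t,x)|\le\delta$ form a set with bounded gaps.
\item[(MIX)] $|\PP(\mathcal E\cap\mathcal E')-\PP(\mathcal E)\PP(\mathcal E')|\to0$ as $\rho\to\infty$, uniformly in $\mathcal E\in\F(\{t\le0,\,x_1\le0\})$ and $\mathcal E'\in\F(\{t\ge\rho,\,x_1\ge\rho\})$.
\end{itemize}
Every time independent medium satisfies (AP). Condition (MIX) holds if the medium is strongly mixing either in time or in space, at any rate.

\begin{teo}\label{T1}
Assume (AP) or (MIX). For all $i$ and $\eps>0$,
\begin{equation}\label{hom}
\lim_{t\to\infty}\ \sup_{x\in\R^d}\PP\Big(\big|\log u_i(t,x)-\min\{0,\lambda t-N\log\jp x\}\big|>\eps t\Big)=0.
\end{equation}
Moreover, if $0<\sigma<\sigma_*$, then $\displaystyle\lim_{h\to0}\,\liminf_{t\to\infty}\inf_{|x|\le e^{\sigma t}}\PP(u_i(t,x)\ge h)=1$.
\end{teo}

So a typical point is invaded if it lies in the ball of radius $e^{\sigma_*t+o(t)}$, and not otherwise. The next theorem gives conditions under which this holds for all points at once. We say that the medium has \emph{finite range} if there is an integer $\ell\ge1$ such that $\F(\mathcal O)$ and $\F(\mathcal O')$ are independent whenever $\mathrm{dist}(\mathcal O,\mathcal O')\ge\ell$. It has \emph{finite range in space} if this holds for sets invariant under time translations. When we need to exclude hostile regions, we assume
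\begin{itemize}
\item[(H5)] $A\ge A_0$ entrywise, where $A_0$ is a constant matrix with positive off-diagonal entries and positive principal eigenvalue.
\end{itemize}

\begin{teo}\label{T2}
Let $\lambda>0$. The following facts hold a.s., for all $i$.
\begin{itemize}
\item[\textbf{a)}] Under (AP), $\sup_{|x|\ge e^{\sigma t}}u_i(t,x)\to0$ for every $\sigma>\sigma_*$.
\item[\textbf{b)}] If the medium has finite range in space and $0<\sigma<\sigma_*$, there is $c>0$ such that $u_i(t,x)\ge ct^{-N/d}$ for $t$ large and $|x|\le e^{\sigma t}$. Under (H5), $ct^{-N/d}$ can be replaced by a constant $h_0>0$ independent of $\sigma$ and $\omega$.
\end{itemize}
\end{teo}

Our main theorem shows that a) can fail when the medium fluctuates in time, and describes what happens instead. For a medium of finite range and $p\ge0$, the moment exponent
\[
\Lambda(p)=\lim_{t\to\infty}\frac1t\log\E\,v_i(t,x)^p
\]
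exists and does not depend on $i$, $x$ or $u_0$. We define
\[
\sigma^*=\inf_{p>\theta}\frac{\Lambda(p)}{Np-d},\qquad
D(\sigma)=\inf_{p>\theta}\big[\Lambda(p)-(Np-d)\sigma\big].
\]

\begin{teo}\label{T3}
Assume that the medium has finite range and that $\lambda>0$. There is $h_0>0$ such that the following facts hold for all $i$ and $h\in(0,h_0]$.
\begin{itemize}
\item[\textbf{a)}] For $0\le\sigma<\sigma^*$, a.s.,
\[
\lim_{t\to\infty}\frac1t\log\big|\{x:\ |x|\ge e^{\sigma t},\ u_i(t,x)\ge h\}\big|=D(\sigma)>0 .
\]
Moreover $\Lambda(\theta)=\theta\lambda$, and $D(\sigma)=d\sigma_*$ for $\sigma\le\sigma_*$.
\item[\textbf{b)}] A.s., $\ t^{-1}\log\sup\{|x|:u_i(t,x)\ge h\}\to\sigma^*$.\\
Under (H5), a.s., $\ t^{-1}\log\inf\{|x|:u_i(t,x)<h\}\to\sigma_*$.
\item[\textbf{c)}] We have $\sigma^*\ge\sigma_*$, with equality if and only if $\Lambda$ is linear. The inequality is strict if
\begin{equation}\label{checker}
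A(t,x)=A_1+\zeta_{\lfloor t\rfloor,\lfloor x\rfloor}\Id,
\end{equation}
where $A_1$ is constant and $(\zeta_{n,y})_{(n,y)\in\Z^{1+d}}$ are bounded, nonconstant i.i.d.\ variables.
\end{itemize}
\end{teo}

Thus, however small the noise in \eqref{checker}, colonies appear exponentially far ahead of the bulk. The localisation of the level sets obtained in \cite{CR,CCR,CY} then fails even at the level of exponents. The almost sure position of the farthest colony is governed by the moments of the linear problem, that is, by its intermittency in the sense of \cite{CM}. Finally, some assumption beyond (H4) is needed in Theorem \ref{T1}.

\begin{teo}\label{T4}
For all $d\ge1$ and $\alpha\in(0,1)$, there is a stationary ergodic $a(t,x,\omega)\in[1,3]$ with the following property. For $m=1$ and $f=au(1-u)$, there are $\sigma>\sigma_*$, $c>0$ and $t_k\to\infty$ such that $\PP(u(t_k,x)\ge c)\ge c$ for all $|x|\le e^{\sigma t_k}$. In particular \eqref{hom} fails.
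\end{teo}

Our substitute for the eigenfunction is the mass sent by the linear system from a ball of radius $r$ to itself, divided by $r^N$. Because of the long jumps, this quantity is supermultiplicative in time, uniformly in $r$. Section 2 contains the existence theory and the finite time bounds. Section 3 is devoted to large time bounds. Theorems \ref{T1} and \ref{T2} are proved in Section 4, Theorem \ref{T3} in Section 5 and Theorem \ref{T4} in Section 6.

\section{Global existence and finite time bounds}

Let $L_0$ be a Lipschitz constant of the $f_i$ and let $L\ge L_0+\kappa$. Set $G(w)=F(w)+Lw$ and $B=A+L\,\Id$. By (H1)--(H3),
\begin{equation}\label{G}
\kappa|w|\le G_i(w)\le\min\{(Bw)_i,LM\},\qquad \kappa\le B_{ij}\le2L .
\end{equation}
Let $P_t=e^{-Lt}\mathrm{diag}(e^{-t(-\Delta)^{\alpha_i}})$. Solutions are understood in the mild sense:
\begin{equation}\label{mild}
u(t)=P_{t-s}u(s)+\int_s^tP_{t-\tau}G(\tau,\cdot,u(\tau))\,d\tau .
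\end{equation}
By \eqref{G}, the Picard iterates stay in $[0,M]^m$. Hence there is a unique global solution with values in this cube. It is continuous in $x$ for $t>0$.

We regard vector functions as scalar functions on $X=\R^d\times\llbracket1,m\rrbracket$. For $\xi,\eta\in X$, the expressions $|\xi|$ and $\xi-\eta$ refer to the space variables, and $x\in\Z^d$ is identified with $(x,1)$. We put $X_r=\{|\xi|\le r\}$ and $Q_x=(x+[0,1]^d)\times\llbracket1,m\rrbracket$. Closed balls of $\R^d$ are denoted by $\mathcal B_r(x)$. Unless otherwise stated, $c$ and $C$ are positive deterministic constants, and $\asymp$ means comparable up to such constants.

For a bounded measurable matrix $B'(t,x)$ with nonnegative entries, let
\begin{equation}\label{dyson}
\Gamma[B']_{s,t}=\sum_{k\ge0}\int_{s<\tau_1<\dots<\tau_k<t}P_{t-\tau_k}B'(\tau_k)P_{\tau_k-\tau_{k-1}}\cdots B'(\tau_1)P_{\tau_1-s}\,d\tau .
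\end{equation}
This is the propagator of \eqref{mild} with $G(w)=B'w$. Its kernel $\Gamma[B']_{s,t}(\xi,\eta)$, where $\xi$ is the starting point, is nondecreasing in $B'$ and satisfies the Chapman-Kolmogorov equation. We write $\Gamma=\Gamma[B]$, so that $v(t)=\Gamma_{0,t}u_0$. Our results on the linear problem use \eqref{G} only through the fact that the entries of $B$ lie between two positive constants.

\begin{lema}\label{kernel}
For $\frac12\le t-s\le7$ we have
\begin{equation}\label{ker}
c\jp{\xi-\eta}^{-N}\le\Gamma_{s,t}(\xi,\eta)\le C\jp{\xi-\eta}^{-N}.
\end{equation}
The upper bound also holds for $0<t-s\le7$ if $|\xi-\eta|\ge1$. If $t-s\ge\frac12$, $t'-s'\ge\frac12$, $|s-s'|\le1$ and $|t-t'|\le1$, then
\begin{equation}\label{har}
\Gamma_{s,t}(\xi,\eta)\le C\jp{\xi-\xi'}^N\jp{\eta-\eta'}^N\,\Gamma_{s',t'}(\xi',\eta').
\end{equation}
Finally, $\Gamma_{s,t}(\xi,\eta)\ge e^{-C(t-s)}\jp{\xi-\eta}^{-N}$ for $t-s\ge1$.
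\end{lema}

\pf The heat kernel $p_i$ of $(-\Delta)^{\alpha_i}$ is Gaussian if $\alpha_i=1$. Otherwise it is comparable to $\min\{t^{-d/(2\alpha_i)},t|x|^{-d-2\alpha_i}\}$, see \cite{BG}. Replace the entries of $B$ by $2L$. An entry of the $k$th integrand in \eqref{dyson} is then bounded by $(2L)^k$ times a sum of at most $m^k$ functions $q=p_1(t_1)*\dots*p_m(t_m)$, where $t_i\ge0$ and $\sum t_i=t-s$. If $x$ is a sum of $m$ vectors, one of them has length at least $|x|/m$. So, for $|x|\ge1$,
\[
q(x)\le\sum_i\sup_{|y|\ge|x|/m}p_i(t_i,y)\le C|x|^{-N}.
\]
If $t-s\ge\frac12$, some $t_i$ is at least $\frac1{2m}$, and so $q\le C$. Summing over $k$ gives the upper bounds.

For the lower bound, keep only the term $k=2$, with intermediate component $m$ and $\tau_2-\tau_1\ge(t-s)/2$. We have $p_m(\tau_2-\tau_1,x)\ge c\jp x^{-N}$, and the two other heat kernels give mass at least $c$ to the unit ball. This proves \eqref{ker}.

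If $t-s\le5$, then \eqref{har} follows from \eqref{ker} and $\jp{x+y}\le\jp x\jp y$. Otherwise, factor both propagators through $\Gamma_{s+2,t-2}$ and apply \eqref{ker} to the outer factors. The last claim follows by iterating \eqref{har} in $t$.\fin

For integers $k<n$ and $x\in\Z^d$, let
\[
z_{k,n}(x)=\min_{Q_x}\Gamma_{k,n}\one_{Q_x},\qquad z_n=z_{0,n}(0).
\]
Then $z_{k,n}(x)\ge z_{k,l}(x)z_{l,n}(x)$ and $|\log z_n|\le Cn$. By Kingman's subadditive ergodic theorem, $n^{-1}\log z_n$ converges a.s.\ and in $L^1$. The limit is translation invariant by \eqref{har}, so it is a constant $\lambda$. Since $u_0\le C\Gamma_{-1,0}(0,\cdot)$, \eqref{har} also gives
\[
z_{k,n}(x)\asymp\Gamma_{k,n}(x,x),\qquad v(t,\eta)\asymp\Gamma_{0,t}(0,\eta)\quad\text{for }t\ge1 .
\]
This proves \eqref{lambda}.

Insert the bounds \eqref{G} in \eqref{mild} and iterate. We obtain $u\le v$ and $u(t)\ge\Gamma[B_\kappa]_{s,t}u(s)$, where all the entries of $B_\kappa$ equal $\kappa$. Put $\uu_n(x)=\min_{Q_x}u(n)$. By Lemma \ref{kernel}, for $n\ge1$,
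\begin{gather}
u(t,\eta)\le C\,\Gamma_{0,n}(0,x)\qquad\text{for }t\in[n,n+1],\ \eta\in Q_x,\label{up}\\
\uu_n(x)\ge e^{-Cn}\jp x^{-N},\qquad u(t,\eta)\ge e^{-C(t-n)}\jp{\eta-x}^{-N}\uu_n(x)\quad\text{for }t\ge n+1 .\label{low}
\end{gather}

We also need a local version of $z$. For an integer $R\ge2$, define $g^R_{k,n}(x)$ like $z_{k,n}(x)$, with $B$ replaced by $B^{R,x}=(1-\frac1R)B\one_{\mathcal B_R(x)}$. It is supermultiplicative, at least $e^{-C(n-k)}$ uniformly in $R$, and $\F([k,n]\times\mathcal B_R(x))$-measurable. By Dini's theorem, it increases to $z_{k,n}(x)$ as $R\to\infty$. The next lemma replaces the comparison principle, which \eqref{sys} need not satisfy.

\begin{lema}\label{growth}
For all integers $R\ge2$ and $T\ge1$, there is $h(R,T)>0$ such that
\[
\uu_{k+T}(x)\ge g^R_{k,k+T}(x)\,\min\{\uu_k(x),h(R,T)\}\qquad\text{for all }k\ge1,\ x\in\Z^d .
\]
\end{lema}

\pf By (H3) and $(Bw)_i\ge\kappa|w|$, there is $\delta>0$ such that $G(w)\ge(1-\frac1R)Bw$ for $|w|\le\delta$. For $|w|>\delta$ we have $G_i(w)\ge\kappa\delta$. Thus, with $h'=\kappa\delta/(2mL)$,
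\[
G(w)\ge(1-\tfrac1R)Bw'\qquad\text{whenever }0\le w_j'\le\min\{w_j,h'\}\text{ for all }j .
\]
Let $h=h'e^{-2mLT}$ and $V(t)=\min\{\uu_k(x),h\}\,\Gamma[B^{R,x}]_{k,t}\one_{Q_x}$. Then $V\le h'$ for $t\in[k,k+T]$. By \eqref{mild} and induction, every partial sum of the series \eqref{dyson} defining $V$ lies below $u$ on this interval. Hence $V\le u$.\fin

\section{Large time bounds}

\subsection{Upper bound}

The exponent $\lambda$ measures the mass that returns to its starting point. We must rule out a faster growth produced by exponentially long excursions. For $r\ge d$ and integers $k<n$, set
\[
S_{k,n}(r)=r^{-N}\int_{X_r}\int_{X_r}\Gamma_{k,n}(\xi,\eta)\,d\xi\,d\eta .
\]
Let $k<l<n$. We have $\Gamma_{l,l+1/2}\ge cr^{-N}$ on $X_r\times X_r$, and $\Gamma_{l+1/2,n}\ge c\,\Gamma_{l,n}$. Therefore
\begin{equation}\label{super}
S_{k,n}(r)\ge c\,S_{k,l}(r)\,S_{l,n}(r),\qquad\text{with $c$ independent of $r$.}
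\end{equation}
For fixed $r$, $S_{k,n}(r)$ is comparable to $z_{k,n}(0)$. Apply \eqref{super} to $j$ consecutive intervals of length $n$ and let $j\to\infty$. This gives
\begin{equation}\label{meanS}
\E\log S_{0,n}(r)\le\lambda n+C\qquad\text{for all }n\ge1,\ r\ge d .
\end{equation}
For $k\le l$ we also use the restricted quantity
\[
\hat S_{k,l}(r)=r^{-N}\int_{X_r^{\,l-k+1}}\prod_{j=k}^{l-1}\Gamma_{j,j+1}(\xi_j,\xi_{j+1})\,d\xi_k\cdots d\xi_l .
\]
It is at most $S_{k,l}(r)$ if $k<l$, and at most $C$ if $k=l$. For $0<\delta<K$ and $n$ large, let
\[
\mathcal M_n(\delta,K)=1+\sup\big\{e^{-\lambda(l-k)}\hat S_{k,l}(r):\ 0\le k\le l\le n,\ e^{\delta n}\le r\le e^{Kn}\big\}.
\]

\begin{lema}\label{boxes}
Under (AP), a.s., for every $\eps>0$ we have $S_{k,l}(r)\le C(\eps,\omega)e^{(\lambda+\eps)(l-k)}$ for all $k<l$ and $r\ge d$. The same constant works for balls centred at any point of $\Z^d$. Under (MIX), $n^{-1}\log\mathcal M_n(\delta,K)\to0$ in probability.
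\end{lema}

\pf We treat (AP) in the first step, and (MIX) in the three others.

\step1 Suppose that the entries of $B'$ and $B$ differ by at most $\delta<\kappa$. Then $B'\ge(1-\delta/\kappa)B$. Since $(1-\delta/\kappa)^k\ge1-2^k\delta/\kappa$, \eqref{dyson} and \eqref{ker} give, on unit time intervals,
\[
\Gamma[B']\ge\Gamma[B]-(\delta/\kappa)\Gamma[2B]\ge(1-C\delta)\Gamma[B].
\]
Choose $\delta$ with $1-C\delta\ge e^{-\eps}$, and let $\ell_0$ bound the gaps in (AP). Put $T=l-k$ and pick $\delta$-almost periods $0=\tau_0<\tau_1<\cdots$ with $T\le\tau_{j+1}-\tau_j\le T+\ell_0$. By \eqref{super} and \eqref{har},
\[
S_{k,k+\tau_J}(r)\ge\big(c\,e^{-C\ell_0-\eps T}S_{k,l}(r)\big)^J .
\]
As $J\to\infty$, the left side is $e^{\lambda\tau_J+o(J)}$, and $\lambda\tau_J\le(\lambda T+|\lambda|\ell_0)J$. The claim follows. The centre of the ball plays no role.

\step2 Assume (MIX). It is enough to prove that, for all $\eps>0$ and $0<\delta'<K'$,
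\begin{equation}\label{single}
\lim_{T\to\infty}\ \sup_{e^{\delta'T}\le r\le e^{K'T}}\PP\big(\hat S_{0,T}(r)\ge e^{(\lambda+\eps)T}\big)=0 .
\end{equation}
Indeed, $r^N\hat S_{k,l}(r)$ increases with $r$. By \eqref{ker}, extending $[k,l]$ by one unit multiplies $\hat S_{k,l}(r)$ by at least $c$. Given $\gamma>0$, we may therefore enlarge $[k,l]$ and $r$ so that $k<l$ and $k$, $l$, $\log r$ are multiples of $\lceil\gamma n\rceil$, at the cost of a factor $e^{C\gamma n}$. The number of such triples is bounded independently of $n$. We apply \eqref{single} to each of them, and then let $\eps$ and $\gamma$ tend to $0$.

\step3 We localise the event in \eqref{single}. Let $\Gamma'=\Gamma[B\one_{\mathcal B_{2r}(0)}]$. For $\xi,\eta\in X_r$, Duhamel's formula and Lemma \ref{kernel} give
\[
(\Gamma-\Gamma')_{j,j+1}(\xi,\eta)\le C\int_{|y|>2r}|y|^{-2N}dy\le Cr^{-2\alpha}\,\Gamma_{j,j+1}(\xi,\eta).
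\]
Since $Tr^{-2\alpha}\to0$, for $T$ large the event in \eqref{single} is contained in
\[
\mathcal E=\Big\{\int_{X_r}\int_{X_r}\Gamma'_{0,T}\ge\tfrac12r^Ne^{(\lambda+\eps)T}\Big\}\in\F([0,T]\times\mathcal B_{2r}(0)).
\]

\step4 Suppose that $\PP(\mathcal E)\ge q>0$ along a sequence of pairs $(T,r)$ with $T\to\infty$. Fix an integer $J\ge2NK'/\eps$ and let $\rho=\lceil\sqrt T\rceil$. Translate $\mathcal E$ by $j\,(T+\rho,\lceil4r+\rho\rceil e_1)$, for $0\le j<J$. By (MIX), these $J$ events occur together with probability at least $q^J-o(1)$.

In that case, link the origin to the first ball, each ball to the next, and the last ball to the origin, each time over an interval of length $\rho$. On each of these $J+1$ links the kernel is at least $e^{-C\rho}(CJr)^{-N}$. The $J$ factors $r^N$ in the definition of $\mathcal E$ pay for all the links but one, so
\[
\Gamma_{-\rho,J(T+\rho)}(0,0)\ge r^{-N}e^{(\lambda+\eps)JT-O(\sqrt T)}\ge e^{(\lambda+\eps/2)JT-O(\sqrt T)} .
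\]
By the definition of $\lambda$, the probability of this tends to $0$. This contradiction proves \eqref{single}.\fin

We now turn to the total masses
\[
W^+_{k,n}(x)=\int_X\Gamma_{k,n}(x,\eta)\,d\eta,\qquad W^-_{k,n}(x)=\int_X\Gamma_{k,n}(\xi,x)\,d\xi,\qquad W^\pm_{k,k}=1 .
\]

\begin{lema}\label{upper}
Let $\eps>0$. Under (AP), a.s., for all $x\in\Z^d$,
\[
W^\pm_{k,n}(x)\le C(\eps,\omega)e^{(\lambda+\eps)(n-k)}\quad(k\le n),\qquad
\Gamma_{0,n}(0,x)\le C(\eps,\omega)e^{(\lambda+\eps)n}\jp x^{-N}\quad(n\ge1).
\]
Under (AP) or (MIX), $\ \sup_{x\in\Z^d}\PP\big(\Gamma_{0,n}(0,x)>e^{(\lambda+\eps)n}\jp x^{-N}\big)\to0$ as $n\to\infty$.
\end{lema}

\pf We first bound the masses, then the kernel.

\step1 We claim that there is $K$ such that, for $\delta\in(0,1)$, $n\ge n_0(\delta)$ and every $\omega$,
\begin{equation}\label{WM}
W^\pm_{0,n}(0)\le e^{(\lambda+2N\delta)n}\,\mathcal M_n^{1+K/\delta},\qquad\text{where }\mathcal M_n=\mathcal M_n(\delta,K+1).
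\end{equation}
We treat $W^+$; for $W^-$ the paths are read backwards. The number $W^+_{0,n}(0)$ is the integral of $\prod_k\Gamma_{k-1,k}(\xi_{k-1},\xi_k)$ over the paths $\xi_0=0,\xi_1,\dots,\xi_n$. Let $\Delta_k=|\xi_k-\xi_{k-1}|$. Since $\jp y^{\alpha-N}$ is integrable, the paths with $\prod_k(1+\Delta_k)>e^{Kn}$ contribute at most $C^ne^{-\alpha Kn}$. We fix $K\ge1$ so that this is at most $e^{\lambda n}$.

For the other paths, call $k$ a record if $\Delta_k>e^{\delta n}$ and $\Delta_k>\Delta_j$ for all $j<k$. Let $k_1<\dots<k_J$ be the records, so that $J\le K/\delta$, and let $k_{J+1}=n+1$. Put $r_0=ne^{\delta n}$ and $r_j=n\exp\lceil\log\Delta_{k_j}\rceil$. The path stays in $X_{r_0}$ before time $k_1$, and in $X_{r_j}$ for $k_j\le k<k_{j+1}$. The kernel of the $j$th record step is at most $Cn^Nr_j^{-N}$, which supplies the normalisation of $\hat S(r_j)$. The piece before $k_1$ contributes $1$ if $k_1=1$, and at most $Cr_0^N\hat S_{1,k_1-1}(r_0)$ otherwise. Hence the paths with given $(k_j,r_j)_{j\le J}$ contribute at most
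\[
Cr_0^Ne^{\lambda k_1}\mathcal M_n\prod_{j=1}^JCn^N\hat S_{k_j,k_{j+1}-1}(r_j)\le e^{(\lambda+N\delta)n}\,(Cn^N\mathcal M_n)^{J+1}.
\]
The number of choices of $(k_j,r_j)_{j\le J}$ is polynomial in $n$, and \eqref{WM} follows.

\step2 Under (AP), we apply \eqref{WM} to the translates of the medium, and Lemma \ref{boxes} gives the stated bound on $W^\pm$. Under (MIX), it gives $\PP(W^\pm_{0,n}(0)>e^{(\lambda+\eps)n})\to0$ for every $\eps>0$. By Lemma \ref{kernel}, $\log W^+_{0,j}(0)$ and $\log W^-_{n-j,n}(x)$ are uniformly Lipschitz in $j$, so they are controlled up to $\eps n/2$ by a bounded number of values of $j\le n$. Thus, with probability tending to $1$, both are at most $\lambda j+\eps n$ for all $0\le j\le n$. By stationarity, this probability is bounded below uniformly in $x$.

Finally, a path from $0$ to $x$ has a step with $1+\Delta_k\ge\jp x/n$. Therefore
\begin{equation}\label{jump}
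\Gamma_{0,n}(0,x)\le Cn^N\jp x^{-N}\sum_{k=1}^nW^+_{0,k-1}(0)\,W^-_{k,n}(x).
\end{equation}
Since $\eps$ is arbitrary, this gives both bounds on $\Gamma_{0,n}(0,x)$.\fin

If $A$ is constant or periodic, with principal eigenvalue $\lambda_1$, comparison with the positive eigenfunction gives $W^-_{0,n}(0)\asymp e^{\lambda_1n}$. As $z_n\le W^-_{0,n}(0)$, Lemma \ref{upper} shows that $\lambda=\lambda_1$.

\subsection{Lower bound}

This bound uses only (H1)--(H4).

\begin{lema}\label{lower}
Let $\eps\in(0,1)$. There are $R$, $c>0$ and events $\mathcal G(n,x)\in\F(\R\times\mathcal B_R(x))$, of probability at least $1-\eps$, on which
\[
\uu_n(x)\ge c\min\{1,\uu_k(x)e^{(\lambda-\eps)(n-k)}\}\qquad\text{for all }1\le k\le n .
\]
In particular, on $\mathcal G(n,x)$ we have $\uu_n(x)\ge c\min\{1,e^{(\lambda-\eps)n}\jp x^{-N}\}$.
\end{lema}

\pf Choose $T$, then $R$, so that $\E|\log g^R_{0,T}(0)-\lambda T|\le\eps^2T$. The sequence $g_j=g^R_{n-jT,n-(j-1)T}(x)$ is stationary. By the maximal ergodic inequality, the event
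\[
\mathcal G(n,x)=\{g_1\cdots g_j\ge e^{(\lambda-\eps)jT}\text{ for all }j\ge1\}
\]
has probability at least $1-\eps$. Let $J=\lfloor(n-k)/T\rfloor$ and $h=h(R,T)$. By \eqref{low}, $\uu_{n-JT}(x)\ge c\,\uu_k(x)$. Iterating Lemma \ref{growth}, we get
\[
\uu_n(x)\ge\min\big\{c\,\uu_k(x)\,g_1\cdots g_J,\ hg_1,\ hg_1g_2,\ \dots,\ hg_1\cdots g_J\big\}.
\]
On $\mathcal G(n,x)$, the terms containing $h$ are at least $h$ if $\lambda\ge\eps$, and at least $he^{(\lambda-\eps)(n-k)}$ otherwise. Since $\uu_k\le M$, the first claim follows. For the second, take $k=1$ and use \eqref{low}.\fin

\section{Proof of Theorems \ref{T1} and \ref{T2}}

The upper bound in \eqref{hom} and Theorem \ref{T2} a) follow from $u\le M$, \eqref{up} and Lemma \ref{upper}. The lower bound in \eqref{hom} and the last claim of Theorem \ref{T1} follow from \eqref{low} and Lemma \ref{lower}, with $n=\lfloor t\rfloor-1$ and $\eps$ arbitrarily small.

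It remains to prove Theorem \ref{T2} b). Apply Lemma \ref{lower} with $\eps\le\frac12$ such that $N\sigma<\lambda-\eps$. For $x\in\Z^d$, the events $\mathcal G(n,x')$ with $x'\in x+(2R+\ell)\Z^d$ are independent. If $C_1$ is large, the probability that none of those with $|x'-x|\le C_1n^{1/d}$ occurs is at most $e^{-(d\sigma+1)n}$. By the Borel-Cantelli lemma, a.s.\ for $n$ large, every $x\in\Z^d$ with $|x|\le2e^{\sigma(n+2)}$ lies within $C_1n^{1/d}$ of a point $x'$ with $\uu_n(x')\ge c$. Then \eqref{low} gives $u_i(t,x)\ge ct^{-N/d}$ for $t\in[n+1,n+2]$ and $|x|\le e^{\sigma t}$.

Assume now (H5), and take $L$ so large that $A_0+L\,\Id$ has positive entries. The constant medium $A_0$ has a positive exponent. By monotonicity, there are $R_0$, $T_0$ such that $g^{R_0}_{k,k+T_0}(x)\ge2$ for all $k$, $x$ and $\omega$. Let $j=\lceil(1+N/d)\log_2n\rceil$. We use the previous bound at time $n-jT_0$, with an exponent in $(\sigma,\sigma_*)$, and then apply Lemma \ref{growth} $j$ times. This gives $\uu_n(x)\ge h(R_0,T_0)$ for $n$ large and $|x|\le2e^{\sigma(n+2)}$. We conclude with \eqref{low}.\fin

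\section{Proof of Theorem \ref{T3}}

In this section the medium has finite range $\ell$. By \eqref{har}, $z_{k+n}\ge c\,z_{0,k}(0)\,z_{k+\ell,k+\ell+n}(0)$, and the two factors are independent. By Fekete's lemma, $\Lambda(p)=\lim n^{-1}\log\E z_n^p$ exists for all $p\ge0$. The function $\Lambda$ is convex and Lipschitz, and $\Lambda(0)=0$. Jensen's inequality gives $\Lambda(p)\ge p\lambda$. We set
\[
\lambda_\infty=\lim_{p\to\infty}\frac{\Lambda(p)}p=\sup_{p>0}\frac{\Lambda(p)}p,\qquad I(b)=\sup_{p\ge0}\,[pb-\Lambda(p)] .
\]
Then $I$ is nondecreasing, vanishes on $(-\infty,\lambda]$, and is finite and continuous on $(-\infty,\lambda_\infty)$.

We need three lemmas. The first uses fractional moments, as is done for directed polymers \cite{CV}. It also compares weighted and unweighted growth rates, in the spirit of \cite{Br}.

\begin{lema}\label{moments}
For $p>\theta$ and $\eps>0$, we have $\E\,\Gamma_{0,n}(0,x)^p\le C_{p,\eps}\,e^{(\Lambda(p)+\eps)n}\jp x^{-Np}$ for all $n\ge1$ and $x\in\Z^d$.
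\end{lema}

\pf By \eqref{har} and the Chapman-Kolmogorov equation,
\[
\Gamma_{0,k+n}(0,x)\le C\sum_{y\in\Z^d}\Gamma_{0,k}(0,y)\,\Gamma_{k+\ell,k+\ell+n}(y,x),
\]
and in each term the factors are independent. Let $\beta=\max\{1,p\}$ and $a_n(x)=C_0(\E\,\Gamma_{0,n}(0,x)^p)^{1/\beta}$. We use the subadditivity of $s\mapsto s^p$ if $p\le1$, and Minkowski's inequality if $p>1$. For $C_0$ large, this gives $a_{k+n}\le a_k*a_n$ on $\Z^d$. Also $a_n\le C^n\jp\cdot^{-\nu}$ with $\nu=Np/\beta$, and $\nu>d$ because $p>\theta$. Hence
\[
\mu=\lim_n\tfrac1n\log\|a_n\|_1=\inf_n\tfrac1n\log\|a_n\|_1
\]
exists, and it is finite since $a_n(0)\ge e^{-Cn}$.

Fix $T$ and write $n=jT+k$ with $1\le k\le T$. We have $a_n\le a_T^{*j}*a_k$. Singling out a long step as in \eqref{jump}, we get $a_n(x)\le C_Tn^{\nu+1}\|a_T\|_1^j\jp x^{-\nu}$. Since $T$ is arbitrary,
\begin{equation}\label{an}
\sup_x\,\jp x^\nu a_n(x)\le e^{\mu n+o(n)} .
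\end{equation}
On the other hand, \eqref{har} gives $a_n(x)\le C\jp x^\nu a_n(0)$. We use this for $|x|\le e^{\delta n}$, and \eqref{an} elsewhere:
\[
e^{\mu n}\le\|a_n\|_1\le Ce^{(d+\nu)\delta n}a_n(0)+e^{\mu n-(\nu-d)\delta n+o(n)} .
\]
The last term is negligible, so $\mu\le\Lambda(p)/\beta+(d+\nu)\delta$. We let $\delta\to0$ and return to \eqref{an}.\fin

\begin{lema}\label{rare}
Let $b<\lambda_\infty$ and $\eps>0$. There are integers $R$, $T>\ell$ and an event $\mathcal E\in\F([0,T-\ell]\times\mathcal B_R(0))$ such that $\PP(\mathcal E)\ge e^{-(I(b)+\eps)T}$, and $g^R_{0,T}(0)\ge e^{bT}$ on $\mathcal E$.
\end{lema}

\pf Take $b'\in(b,\lambda_\infty)$ with $I(b')<I(b)+\eps/2$. The variable $z_{j(n+\ell)}$ is bounded below by a product of $j$ independent copies of $cz_n$. Let $\Lambda_n(p)=(n+\ell)^{-1}\log\E(cz_n)^p$. By Cram\'er's theorem,
\[
\liminf_{j\to\infty}\frac{\log\PP\big(z_{j(n+\ell)}\ge e^{b'j(n+\ell)}\big)}{j(n+\ell)}\ge-\sup_{p\ge0}\,[pb'-\Lambda_n(p)] .
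\]
Choose $p_0$ with $\Lambda(p_0)>p_0b'$. For $n$ large, concavity shows that the supremum is attained in $[0,p_0]$. There $\Lambda_n\to\Lambda$ uniformly, so the supremum tends to $I(b')$. Hence there are arbitrarily large $T'$ with $\PP(z_{T'}\ge e^{b'T'})\ge e^{-(I(b)+\eps/2)T'}$. For $R$ large, the event $\mathcal E=\{g^R_{0,T'}(0)\ge\frac12e^{b'T'}\}$ has at least half this probability. Take $T=T'+\ell$. Since $g^R_{0,T}(0)\ge c\,g^R_{0,T'}(0)$, both claims hold if $T'$ is large.\fin

The translates of $\mathcal E$ by $T\Z\times(2R+\ell)\Z^d$ are independent. We use them first to show that the almost sure exponent $\lambda$ is given by the moment of order $\theta$. Formally, the case $\theta=1$ is the equality of the quenched and annealed free energies, proved by Viveros \cite{Vi} for polymers with very heavy-tailed steps.

\begin{lema}\label{critical}
We have $\Lambda(p)=p\lambda$ for $0\le p\le\theta$.
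\end{lema}

\pf Take $b$, $\eps$, $R$, $T$, $\mathcal E$ as in Lemma \ref{rare}, and let $q=\PP(\mathcal E)$. Call $x\in(2R+\ell)\Z^d$ successful if the translates of $\mathcal E$ by $(kT,x)$, $0\le k<j$, all occur. For $r=C(jq^{-j})^{1/d}$, the set $X_r$ contains the cubes $Q_x$ of at least $jq^{-j}$ points of this lattice. With probability at least $1-e^{-j}$ one of them is successful, and then $S_{0,jT}(r)\ge r^{-N}e^{bjT}$. In any case, $S_{0,jT}(r)\ge r^{-N}e^{-CjT}$. We insert this in \eqref{meanS}, divide by $jT$, and let $j\to\infty$ and then $\eps\to0$. The result is
\[
b-I(b)/\theta\le\lambda\qquad\text{for all }b<\lambda_\infty .
\]
Let $b_0\le\lambda_\infty$ be a subgradient of $\Lambda$ at $\theta$. For $b<b_0$ we get $\theta(b-\lambda)\le I(b)\le I(b_0)=\theta b_0-\Lambda(\theta)$. Hence $\Lambda(\theta)\le\theta\lambda$. The lemma follows by convexity, since $\Lambda(p)\ge p\lambda$.\fin

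\noindent{\bf Proof of Theorem \ref{T3}.} We study $D$, then estimate the invaded volume from both sides, and finally prove c).

\step1 Since $\Lambda(p)\ge p\lambda$ and $\Lambda(p)/p\to\lambda_\infty$, we have $\sigma_*\le\sigma^*\le\lambda_\infty/N$. For $0\le\sigma<\sigma^*$ and $p>\theta$,
\[
\Lambda(p)-(Np-d)\sigma\ge(1-\sigma/\sigma^*)\Lambda(p)\ge(1-\sigma/\sigma^*)\theta\lambda,
\]
so $D(\sigma)>0$. For $\sigma>\sigma^*$ we have $D(\sigma)<0$. Moreover,
\begin{equation}\label{D}
D(\sigma)=d\sigma_*\quad\text{if }\sigma\le\sigma_*,\qquad D(\sigma)=d\sigma-I(N\sigma)\quad\text{if }\sigma\ge\sigma_* .
\end{equation}
Indeed, in the first case $\Lambda(p)-(Np-d)\sigma\ge\theta\lambda+(p-\theta)(\lambda-N\sigma)\ge\theta\lambda=d\sigma_*$, and this value is approached as $p\to\theta$ by Lemma \ref{critical}. In the second case $pN\sigma-\Lambda(p)$ is nondecreasing on $[0,\theta]$, by the same lemma.

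\step2 Let $\sigma\ge0$ and $h>0$. Let $\mathcal N_n$ be the number of cubes $Q_x$ that meet $\{|\eta|\ge e^{\sigma t},\ u(t,\eta)\ge h\}$ for some $t\in[n,n+1]$. By \eqref{up}, Lemma \ref{moments} and Markov's inequality, for $p>\theta$ and $\eps>0$,
\[
\E\,\mathcal N_n\le Ce^{(\Lambda(p)-(Np-d)\sigma+\eps)n}.
\]
We apply the Borel-Cantelli lemma. If $\sigma<\sigma^*$, then $\limsup n^{-1}\log\mathcal N_n\le D(\sigma)$ a.s. If $\sigma>\sigma^*$, then a.s.\ $\mathcal N_n=0$ for $n$ large.

\step3 Let $R_1$, $T_1$, $\mathcal E_1$ be given by Lemma \ref{rare} with $b=\lambda/2$ and $\eps=1$, and let $h_1=h(R_1,T_1)$. These are fixed once and for all. Let $s>0$ satisfy $Ns<\lambda_\infty$ and $ds>I(Ns)$, and let $0<3\eps<ds-I(Ns)$. Choose $b\in(Ns,\lambda_\infty)$ with $I(b)\le I(Ns)+\eps$, and take $R$, $T$, $\mathcal E$ from Lemma \ref{rare}. Fix $j_1$ with $h(R,T)e^{\lambda j_1T_1/2}\ge h_1$.

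For $n$ large, write $n=n_0+jT+j_1T_1$ with $1\le n_0\le T$. Split $[n_0,n]$ into $j$ intervals of length $T$, followed by $j_1$ intervals of length $T_1$. Call $x$ successful if the corresponding translates of $\mathcal E$ and $\mathcal E_1$, centred at $x$, all occur. This has probability at least $ce^{-(I(Ns)+2\eps)n}$.

The annulus $2e^{s(n+2)}\le|x|\le3e^{s(n+2)}$ contains at least $ce^{dsn}$ points of $(2R+2R_1+\ell)\Z^d$, and their successes are independent. By Chebyshev's inequality and the Borel-Cantelli lemma, a.s.\ for $n$ large, at least $e^{(ds-I(Ns)-3\eps)n}$ of them are successful. At such a point, \eqref{low} and Lemma \ref{growth} give, for $n$ large,
\[
\uu_{n_0+jT}(x)\ge\min\{h(R,T),\,ce^{(b-Ns)n}\}=h(R,T),\qquad\text{and then}\qquad\uu_n(x)\ge h_1 .
\]
By \eqref{low} again, $u(t)\ge h_0:=ch_1$ on $Q_x$ for $t\in[n+1,n+2]$. The level $h_0$ does not depend on $s$ or $\eps$.

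If $\sigma_*\le\sigma<\sigma^*$, we take $s=\sigma$. If $\sigma<\sigma_*$, we let $s$ increase to $\sigma_*$, so that $I(Ns)=0$. With \eqref{D} and Step 2, this proves a). The first limit in b) follows from a) and Step 2. The second follows from a) with $\sigma=0$ and from Theorem \ref{T2} b), after decreasing $h_0$ if necessary.

\step4 The function $\Lambda$ is linear if and only if $\lambda_\infty=\lambda$, and in that case $\sigma^*=\sigma_*$ by Step 1. Suppose that $\lambda_\infty>\lambda$. The function $\Lambda(p)/(Np-d)$ is continuous and strictly greater than $\sigma_*$ on $(\theta,\infty)$. Its limits at the ends are $+\infty$ and $\lambda_\infty/N>\sigma_*$. Hence $\sigma^*>\sigma_*$.

Finally, consider \eqref{checker}. Let $\bar\zeta$ be the essential supremum of $\zeta_{0,0}$. Let $\bar\lambda$ and $\phi>0$ be the principal eigenvalue and eigenvector of $\bar A=A_1+\bar\zeta\,\Id$. We show that $\lambda<\bar\lambda\le\lambda_\infty$.

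For small $\delta>0$, choose $R$, $T$ such that $g^R_{0,T}(0)\ge e^{(\bar\lambda-2\delta)T}$ in the constant medium $\bar A-\delta\,\Id$. With some probability $q>0$, we have $A\ge\bar A-\delta\,\Id$ on $[0,T]\times\mathcal B_R(0)$. By independence in time, $\Lambda(p)\ge p(\bar\lambda-2\delta)+T^{-1}\log q$. Hence $\lambda_\infty\ge\bar\lambda$.

Next, each term of \eqref{dyson} is larger for $\bar A$ than for $A$. Keeping only the difference of the terms $k=1$, we obtain
\[
\E\,\Gamma_{0,1}\phi\le\vartheta\phi,\qquad\text{where }\vartheta=e^{\bar\lambda}-e^{-L}(\bar\zeta-\E\zeta_{0,0})<e^{\bar\lambda}.
\]
By independence in time, $\E\,\Gamma_{0,n}\phi\le\vartheta^n\phi$. Thus $\lambda\le\Lambda(1)\le\log\vartheta<\bar\lambda$.\fin

\section{Proof of Theorem \ref{T4}}

We insert in the medium $a\equiv2$, at infinitely many scales, sparse cores which are alternately favourable and unfavourable. Each core lies in a large unfavourable ball. The cores then hardly affect $\lambda$, but they speed up an invasion that starts during a favourable phase.

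\step1 Fix $\frac N{N+2\alpha}<\gamma<\gamma'<1$. Since $3\gamma'>2\gamma'+\gamma$, we can choose $0<\eps<(1-\gamma')/4$ such that
\begin{equation}\label{choice}
\frac{(3-\eps)\gamma'}{\gamma'+\gamma/(2-2\eps)}>2+\eps .
\end{equation}
Let $T_k\ge2^k$ increase rapidly, with $2T_k$ prime. Let $H_k$ be distinct primes with $e^{\gamma T_k/N}\le H_k\le2e^{\gamma T_k/N}$, and let $\rho_k=H_k/T_k$. Let $(s_k,x_k)$ be independent and uniform in $(\Z/2T_k\Z)\times(\Z/H_k\Z)^d$. By the Chinese remainder theorem, $\Z^{1+d}$ acts ergodically by translation on the product of these groups.

The traps and the cores of generation $k$ are the balls of radii $\rho_k$ and $T_k$ centred on $x_k+H_k\Z^d$. Let $\chi_k(t)=2$ if $t-s_k\in[0,T_k)$ modulo $2T_k$, and $\chi_k(t)=0$ otherwise. Starting from $a_0=2$, define
\[
a_k=\begin{cases}1+\chi_k(t)&\text{in the cores of generation }k,\\ 1&\text{in the rest of the traps of generation }k,\\ a_{k-1}&\text{elsewhere.}\end{cases}
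\]
A given ball of radius at most $\rho_k$ meets a trap of generation $k$ with probability at most $CT_k^{-d}$. So a.s.\ the sequence $a_k$ is eventually constant on each $\R\times\mathcal B_R(0)$. The medium $a=\limsup a_k$ is stationary and ergodic. We denote by $\lambda_k$ and $\lambda$ the exponents of $a_k$ and $a$.

\step2 Let $\delta>0$ and $\mu=\max\{2,\lambda_{k-1}\}+2\delta$. We claim that $\lambda_k\le\mu$ if $T=T_k$ is large enough. Let $\mathcal C$ be the union of the cores and $\mathcal O$ the complement of the traps, both of generation $k$. Set $\tilde a=a_k-\chi_k\one_{\mathcal C}$, and write $U[a']=\Gamma[a'+L]$.

We have $\tilde a\le a_{k-1}$, and $a_{k-1}$ is periodic and has finitely many realisations. So Lemma \ref{upper} gives $U[\tilde a]_{s,t}1\le Ce^{(\mu-\delta)(t-s)}$, with $C$ independent of $T$. The heat kernel bound gives
\[
U[1]_{0,\tau}\one_{\mathcal C}\le C\tau e^\tau T^d\rho_k^{-N}\ \text{ on }\mathcal O,\qquad
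U[1]_{0,\tau}\one_{\mathcal O}\le C\tau e^\tau\rho_k^{-2\alpha}\ \text{ on }\mathcal C .
\]
Let $\star$ denote composition integrated over the intermediate time. Using Duhamel's formula twice, we have
\[
U[\tilde a]=U[1]+U[1]\star(\tilde a-1)U[1]+U[1]\star(\tilde a-1)U[\tilde a]\star(\tilde a-1)U[1].
\]
Since $0\le\tilde a-1\le2\,\one_{\mathcal O}$, we deduce that
\begin{equation}\label{core}
U[\tilde a]_{s,t}\one_{\mathcal C}\le e^{t-s}+\eta_Te^{(\mu-\delta)(t-s)}\ \text{ on }\mathcal C,\qquad\text{where }\eta_T=CT^d\rho_k^{-N-2\alpha}.
\end{equation}
By the choice of $\gamma$, $\eta_Te^T\to0$ as $T\to\infty$.

Let $\psi$ be the periodic solution of $\psi'=(\chi_k-1)\psi$ with $1\le\psi\le e^T$. Then $\int_{-\infty}^te^{s-t}\chi_k\psi\,ds=\psi(t)$. Since $|\psi'|\le\psi$, at most half of this integral comes from $s>t-\frac14$. As $\mu-2\ge2\delta$, it follows that
\[
\int_{-\infty}^t\big(e^{(1-\mu)(t-s)}+\eta_Te^{-\delta(t-s)}\big)\chi_k(s)\psi(s)\,ds\le q\,\psi(t),\qquad q=\frac{1+e^{-\delta/2}}2+\frac{2\eta_Te^T}\delta ,
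\]
and $q<1$ for $T$ large. The function $V(t)=U[a_k]_{0,t}1$ satisfies
\[
V(t)=U[\tilde a]_{0,t}1+\int_0^tU[\tilde a]_{s,t}\big(\chi_k(s)\one_{\mathcal C}V(s)\big)ds .
\]
Let $Y(t)$ be the supremum of $e^{-\mu s}V(s,x)/\psi(s)$ over $0\le s\le t$ and $x\in\mathcal C$. By \eqref{core}, $Y\le C+qY$. So $Y$ is bounded, and $\lambda_k\le\mu$.

We can thus choose the $T_k$ successively so that $\lambda_k\le2+\eps$ for all $k$. By superadditivity, $\E\log z_n\le(2+\eps)n$ in each medium $a_k$. Letting $k\to\infty$, we get $\E\log g^R_{0,n}(0)\le(2+\eps)n$ in the medium $a$, for all $R$ and $n$. Hence $\lambda\le2+\eps$.

Conversely, there are $R$ and $n$, independent of the $T_k$, such that $g^R_{0,n}(0)\ge e^{(2-\eps)n}$ in the constant medium $2$. If $T_1$ is large, then with positive probability no trap meets $\mathcal B_R(0)$. Hence $\lambda\ge2-\eps$.

\step3 Let $T=T_k$ with $k$ large, and set
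\[
n_1=\lfloor\gamma'T\rfloor,\qquad t_k=n_1+1+\lceil\gamma T/(2-2\eps)\rceil .
\]
Let $x\in\Z^d$ satisfy $|x|^N\le e^{(3-\eps)\gamma'T}$, and let $x'$ be a centre of generation $k$ nearest to $x$. Then $\jp{x-x'}^N\le Ce^{\gamma T}$. With probability at least $(1-\gamma')/2-o(1)$, we have $\chi_k=2$ on $[0,n_1]$ and no trap of a later generation meets the core at $x'$. In that case $a=3$ on $[0,n_1]\times\mathcal B_T(x')$.

Fix $R$, $n$ such that $g^R_{0,n}(0)\ge e^{(3-\eps)n}$ in the constant medium $3$. On the above event, Lemma \ref{growth} and \eqref{low} give
\[
\uu_{n_1}(x')\ge c\min\{1,e^{(3-\eps)n_1}\jp{x'}^{-N}\}\ge c,\qquad\text{and then}\qquad\uu_{n_1+1}(x)\ge ce^{-\gamma T}.
\]
If $\mathcal G(t_k,x)$ also occurs, Lemma \ref{lower} and $\lambda-\eps\ge2-2\eps$ give $\uu_{t_k}(x)\ge c$, with $c$ independent of $k$. All this has probability at least $(1-\gamma')/4-o(1)$, uniformly in $x$. By \eqref{choice}, there is $\sigma>(2+\eps)/N\ge\sigma_*$ such that, for $k$ large, the cubes $Q_x$ under consideration cover $\{|\eta|\le e^{\sigma t_k}\}$. This proves the theorem.\fin

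\begin{thebibliography}{99}
\bibitem{KPP} A.N. Kolmogorov, I.G. Petrovsky and N.S. Piskunov, \emph{\'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique}, Bull. Univ. \'Etat Moscou A 1 (1937), 1--26.
\bibitem{AW} D.G. Aronson and H.F. Weinberger, \emph{Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. 30 (1978), 33--76.
\bibitem{GF} J. G\"artner and M.I. Freidlin, \emph{On the propagation of concentration waves in periodic and random media}, Soviet Math. Dokl. 20 (1979), 1282--1286.
\bibitem{LS} P.-L. Lions and P.E. Souganidis, \emph{Homogenization of ``viscous'' Hamilton-Jacobi equations in stationary ergodic media}, Comm. Partial Differential Equations 30 (2005), 335--375.
\bibitem{NX} J. Nolen and J. Xin, \emph{Asymptotic spreading of KPP reactive fronts in incompressible space-time random flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 815--839.
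\bibitem{Zl} A. Zlato\v s, \emph{Homogenization for time-periodic KPP reactions}, arXiv:2203.15962.
\bibitem{Zh} Y. Zhang, \emph{Asymptotic behavior of a nonlocal KPP equation with a stationary ergodic nonlinearity}, arXiv:1411.5423.
\bibitem{CR} X. Cabr\'e and J.-M. Roquejoffre, \emph{The influence of fractional diffusion in Fisher-KPP equations}, Comm. Math. Phys. 320 (2013), 679--722.
\bibitem{MM} S. M\'el\'eard and S. Mirrahimi, \emph{Singular limits for reaction-diffusion equations with fractional Laplacian and local or nonlocal nonlinearity}, arXiv:1405.4746.
\bibitem{RT} J.-M. Roquejoffre and A. Tarfulea, \emph{Gradient estimates and symmetrization for Fisher-KPP front propagation with fractional diffusion}, arXiv:1502.06304.
\bibitem{CCR} X. Cabr\'e, A.-C. Coulon and J.-M. Roquejoffre, \emph{Propagation in Fisher-KPP type equations with fractional diffusion in periodic media}, C. R. Math. Acad. Sci. Paris 350 (2012), 885--890.
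\bibitem{ST} P.E. Souganidis and A. Tarfulea, \emph{Front propagation for integro-differential KPP reaction-diffusion equations in periodic media}, NoDEA 26 (2019), no. 4.
\bibitem{LMR} A. L\'eculier, S. Mirrahimi and J.-M. Roquejoffre, \emph{Propagation in a fractional reaction-diffusion equation in a periodically hostile environment}, J. Dynam. Differential Equations 33 (2021).
\bibitem{CY} A.-C. Coulon and M. Yangari, \emph{Exponential propagation for fractional reaction-diffusion cooperative systems with fast decaying initial conditions}, J. Dynam. Differential Equations 29 (2017); arXiv:1405.5113.
\bibitem{LXZ} X. Liang, L. Xu and T. Zhou, \emph{Spreading speeds for Fisher-KPP equations with slowly decaying initial data in an almost periodic setting}, arXiv:2606.31553.
\bibitem{BP} A. Bhattacharya and Z. Palmowski, \emph{Extreme positions of regularly varying branching random walk in random and time-inhomogeneous environment}, arXiv:2101.05369.
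\bibitem{KP} K. Kaleta and K. Pietruska-Pa\l uba, \emph{The quenched asymptotics for nonlocal Schr\"odinger operators with Poissonian potentials}, Potential Anal. 52 (2020).
\bibitem{Gi} L. Girardin, \emph{Non-cooperative Fisher-KPP systems: traveling waves and long-time behavior}, Nonlinearity 31 (2018), 108--164.
\bibitem{CM} R. Carmona and S.A. Molchanov, \emph{Parabolic Anderson problem and intermittency}, Mem. Amer. Math. Soc. 108 (1994), no. 518.
\bibitem{BG} R.M. Blumenthal and R.K. Getoor, \emph{Some theorems on stable processes}, Trans. Amer. Math. Soc. 95 (1960), 263--273.
\bibitem{CV} F. Comets and V. Vargas, \emph{Majorizing multiplicative cascades for directed polymers in random media}, ALEA 2 (2006), 267--277.
\bibitem{Br} L.H. Brandenburg, \emph{On identifying the maximal ideals in Banach algebras}, J. Math. Anal. Appl. 50 (1975), 489--510.
\bibitem{Vi} R. Viveros, \emph{Directed polymer for very heavy tailed random walks}, arXiv:2003.14280.
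\end{thebibliography}
\end{document}
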